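\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Qbar}{{\overline{\Q}}}
\newcommand{\Zhat}{{\hat{\Z}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\im}{im}
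\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\diag}{diag}
\newcommand{\defi}[1]{\textsf{#1}}

\title{A short proof of level lowering for isolated points on $X_1(n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bourdon, Ejder, Liu, Odumodu, and Viray proved that a non-cuspidal non-CM
point of $X_1(n)$ which is sporadic, or isolated, keeps this property when it
is mapped down to a level bounded in terms of its $j$-invariant. We give a short
proof of their theorem. The classification of subgroups of $\PGL_2(\F_p)$,
Goursat's lemma, and the separate analysis of the prime $5$ are replaced by one
commutator, found by the Frattini argument. No degrees of fields or of modular
maps are computed. We also give a short deduction of the uniform version of the
theorem from the same arithmetic input as the original.
\end{abstract}

\maketitle

\section{Introduction}

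By Merel's theorem \cite{Merel}, only finitely many of the modular curves
$X_1(n)/\Q$ have a non-cuspidal point of a given degree. The points that are
hardest to account for are those that belong to no infinite family. A closed
point $x$ of a curve is called \defi{sporadic} when the closed points of degree
at most $\deg(x)$ form a finite set. It is called \defi{isolated} when it moves
in no family of effective divisors parametrized by $\PP^1$ or by an abelian
variety of positive rank (see Definition~\ref{def:isolated}).

Bourdon, Ejder, Liu, Odumodu, and Viray showed that, above a fixed non-CM
$j$-invariant, all such points come from finitely many levels. The purpose of
this note is to give a simpler proof of their result.

\begin{theorem}[{\cite[Theorem 1.1]{BELOV}}]\label{thm:main}
Let $E$ be a non-CM elliptic curve over a number field $k$. Let $m$ be a
positive multiple of $6$ such that the $\ell$-adic Galois representation of $E$
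is surjective for every prime $\ell\nmid m$, and let $M$ be the level of the
$m$-adic representation. Then the natural map $X_1(n)\to X_1(\gcd(n,M))$ sends
sporadic points above $j(E)$ to sporadic points, and isolated points above
$j(E)$ to isolated points.
\end{theorem}

The difficulty is that $M$ is not the adelic level. A prime $\ell\nmid m$ may
divide the adelic level, because the $\ell$-power division fields may meet the
other division fields nontrivially. One must show that Galois can nevertheless
move a point of order $\ell^s$ to any other such point while fixing given torsion
points of order prime to $\ell$. Our proof rests on the following contrast. In
$\GL_2(\F_p)$ with $p\ne\ell$, if an element normalizes an $\ell$-subgroup, then
its square centralizes that subgroup. In $\GL_2(\Z/\ell^s\Z)$, a diagonal matrix
normalizes the upper unipotent subgroup, but its square need not centralize it.
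A suitable commutator is therefore an elementary matrix at $\ell$ and is trivial
at the other primes.

We also prove the uniform version of Theorem~\ref{thm:main}, in the following
unconditional form.

\begin{theorem}\label{thm:uniform}
Given positive integers $d$ and $C$, there is a positive integer $M=M(d,C)$ with
the following property. Let $E$ be a non-CM elliptic curve over a number field
of degree $d$ whose mod $\ell$ Galois image contains $\SL_2(\F_\ell)$ for every
prime $\ell>C$. Then for every $n$, the natural map $X_1(n)\to X_1(\gcd(n,M))$
sends sporadic points above $j(E)$ to sporadic points, and isolated points above
$j(E)$ to isolated points.
\end{theorem}

Conjecture 1.3 of \cite{BELOV} asserts that, for some $C$ depending only on $k$,
the mod $\ell$ representation of every non-CM $E/k$ is surjective for all
$\ell>C$. Conjecture 1.4 there asserts that $C$ depends only on $[k:\Q]$. Every
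element of $k$ is the $j$-invariant of an elliptic curve over $k$. So under these
conjectures Theorem~\ref{thm:uniform} gives one $M$ that works for all
non-cuspidal non-CM points with $j$-invariant in $k$, and $M$ depends only on
$k$, respectively only on $[k:\Q]$. This is \cite[Theorem 1.6]{BELOV}.

\begin{remark}
Derickx has pointed out that the second conjecture fails as stated; see
\cite[\S3]{Bourdon}. Indeed, over the quadratic subfield of $\Q(\zeta_\ell)$ the
mod $\ell$ determinant is not surjective. Bourdon notes there that the arguments
of \cite{BELOV} need only that the images contain $\SL_2$, and we have stated
Theorem~\ref{thm:uniform} accordingly.
\end{remark}

\subsection{Prior work}

We keep the plan of \cite{BELOV}: show that the point is the whole fiber above
its image, and then pull back families of divisors. The second step is
\cite[Theorem 4.3]{BELOV}. We reprove it in Lemma~\ref{lem:pullback} by
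essentially the original argument, phrased in terms of divisors as in the work
of Terao \cite{Terao}. The proof is simplified in three other places.

\begin{enumerate}
\item \emph{Primes not dividing $m$.} Our Proposition~\ref{prop:factor} is a
form of \cite[Proposition 3.2]{BELOV}. The original proof combines Goursat's
lemma, the normal subgroup structure of $\GL_2(\F_\ell)$, a lemma for lifting
from $\ell$ to $\ell^s$, and results of Kani \cite[Appendix]{CK} on the simple
subquotients of $\GL_2(\Z/n\Z)$. For $\ell=5$ it needs a further lemma on
subquotients isomorphic to $S_5$, which rests on the classification of subgroups
of $\PGL_2(\F_p)$. Our proof uses Sylow's theorems in place of all of these. It
works directly modulo $\ell^s$ and treats all $\ell\geq5$ together.

\item \emph{The fiber.} In \cite[\S2.2 and \S5]{BELOV}, degrees of torsion
fields are compared with degrees of modular maps, with cases according to the
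action of $-1$. We check instead that Galois is transitive on the fiber. The
description of closed points by orbits on torsion points is standard; see
\cite{BHK,Terao} and, for transitivity in the presence of entanglement,
\cite{NYZ}.

\item \emph{The uniform level.} In \cite[Propositions 3.5, 3.7, and 6.1]{BELOV},
the $m$-adic level is bounded by following chains of Goursat kernels, along the
lines of an argument of Jones \cite{Jones09}; see also \cite{Jones20}. We take a
limit of powers of a single element. The underlying fact, that congruence kernels
at different primes have coprime orders, is well known and is also used in
\cite{BELOV}.
\end{enumerate}

Later work has applied and extended Theorem~\ref{thm:main}. It underlies the
algorithm of \cite{BHK}, and the propositions used to prove it are quoted in
\cite{Bourdon}. Terao \cite{Terao} proves a version for arbitrary modular curves
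with the adelic level in place of $M$, together with refinements for particular
families. For $X_0(n)$, see also Menendez \cite{Menendez} and Lee \cite{Lee}.

The tools we use in (1) are classical. They are the Frattini argument and the
description of the normalizer of a Cartan subgroup, as in \cite[\S2]{Serre72}. We
are not aware of an earlier proof of Proposition~\ref{prop:factor} along these
lines.

\subsection{Outline}

Section~\ref{sec:background} fixes notation. Section~\ref{sec:groups} contains
the group theory, and Section~\ref{sec:curves} the lemma on maps of curves.
Theorem~\ref{thm:main} is proved in Section~\ref{sec:fixed}, using only
Section~\ref{sec:factor}, Section~\ref{sec:curves}, and textbook facts.
Theorem~\ref{thm:uniform} is proved in Section~\ref{sec:uniform}. It uses in
addition Section~\ref{sec:level} and two published results, stated in
Section~\ref{sec:galois}, on which the original proof also depends.

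\section{Background and notation}\label{sec:background}

\subsection{Conventions}

Number fields are subfields of a fixed $\Qbar$, and $\Gal_k=\Gal(\Qbar/k)$.
Curves are smooth, projective, and geometrically integral. We regard a closed
point both as a Galois orbit of geometric points and as an effective divisor.

The letters $\ell$ and $p$ denote primes, $\Supp(m)$ is the set of primes
dividing $m$, and $\Z_m=\prod_{\ell\mid m}\Z_\ell$. As in \cite{BELOV}, the
images of a subgroup $G\subset\GL_2(\Zhat)$ in $\GL_2(\Z/m\Z)$ and $\GL_2(\Z_m)$
are written $G_m$ and $G_{m^\infty}$.

\subsection{Modular curves}\label{sec:modular}

We use the following standard facts about $X_1(n)/\Q$; see \cite{DS}. Its
non-cuspidal geometric points are the isomorphism classes $[(E,P)]$, where
$P\in E$ has order $n$. If $E$ is defined over $k$ and $\sigma\in\Gal_k$, then
$\sigma[(E,P)]=[(E,\sigma P)]$. A closed point lies \defi{above $j(E)$} if one
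of its geometric points has the form $[(E,P)]$.

For $n=ab$, the natural map $X_1(n)\to X_1(a)$ is defined over $\Q$ and sends
$[(E,P)]$ to $[(E,bP)]$. It is unramified at non-cuspidal points with
$j\ne0,1728$, because the corresponding points of the upper half plane have
trivial stabilizer in $\PSL_2(\Z)$. In particular, it is unramified above every
non-CM $j$-invariant.

\subsection{Galois representations}\label{sec:galois}

Let $E/k$ be a non-CM elliptic curve, and let $G\subset\GL_2(\Zhat)$ be the image
of $\Gal_k$ acting on the torsion of $E$, in a fixed basis. This is a closed
subgroup. The \defi{level} of the $m$-adic representation is the least positive
integer $M$ such that
\begin{equation}\label{eq:level}
\Supp(M)\subset\Supp(m)\quad\text{and}\quad
G_{m^\infty}\supset\ker\bigl(\GL_2(\Z_m)\to\GL_2(\Z/M\Z)\bigr).
\end{equation}
Serre's open image theorem \cite{Serre72} guarantees that integers $m$ and $M$ as
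in Theorem~\ref{thm:main} exist.

The next two results are needed only for Theorem~\ref{thm:uniform}.

\begin{theorem}[{\cite[Theorem 1.1]{CT}; see also \cite[Theorem 2.3]{CP}}]
\label{thm:CT}
For fixed $d$ and $\ell$, the index $[\GL_2(\Z_\ell):G_{\ell^\infty}]$ is bounded
as $E$ ranges over all non-CM elliptic curves over all number fields of degree
$d$.
\end{theorem}

\begin{lemma}[{\cite[IV-23, Lemma 3]{Serre68}; in this form,
\cite[Lemma 3.6]{Zywina}}]\label{lem:Serre}
Let $\ell\ge5$. A closed subgroup of $\GL_2(\Z_\ell)$ whose reduction modulo
$\ell$ contains $\SL_2(\F_\ell)$ contains $\SL_2(\Z_\ell)$.
\end{lemma}

\section{Separating primes in subgroups of $\GL_2(\Zhat)$}\label{sec:groups}

In this section $G$ is any closed subgroup of $\GL_2(\Zhat)$. We construct
elements that are trivial away from one prime $\ell$. In
Section~\ref{sec:factor} we do this when $G_{\ell^\infty}$ is large, and in
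Section~\ref{sec:level} when it is only open.

\subsection{Primes with large image}\label{sec:factor}

We say that $G$ is \defi{large at $\ell$} if either $\ell\geq7$ and
$G_{\ell^\infty}\supset\SL_2(\Z_\ell)$, or $\ell=5$ and
$G_{5^\infty}=\GL_2(\Z_5)$. When $G$ comes from an elliptic curve $E$, these are
exactly the primes outside the set $S_E$ of \cite{BELOV}.

\begin{prop}\label{prop:factor}
Suppose that $G$ is large at $\ell$. Let $q$ be a power of $\ell$ and let $c$ be
a positive integer prime to $\ell$. Then the subgroup
$G_{qc}\subset\GL_2(\Z/q\Z)\times\GL_2(\Z/c\Z)$ contains
$\SL_2(\Z/q\Z)\times\{I\}$.
\end{prop}

We need one fact about the primes dividing $c$.

\begin{lemma}\label{lem:square}
Let $\ell$ be odd and let $p\neq\ell$. If $\tau\in\GL_2(\F_p)$ normalizes an
$\ell$-subgroup $L\subset\GL_2(\F_p)$, then $\tau^2$ centralizes $L$.
\end{lemma}

\begin{proof}
The Cartan subgroups $\F_p^\times\times\F_p^\times$ and $\F_{p^2}^\times$ of
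$\GL_2(\F_p)$ have indices $p(p+1)$ and $p(p-1)$, and one of these numbers is
prime to $\ell$. By Sylow's theorems, $L$ is conjugate into that Cartan subgroup,
so $L$ is diagonal in some basis of $(\F_{p^2})^2$. If $L$ consists of scalars,
there is nothing to prove. Otherwise the two coordinate axes are the only
$L$-stable lines. Then $\tau$ permutes them, so $\tau^2$ is diagonal and commutes
with $L$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:factor}]
The group $G_q$ contains
\[
u=\begin{pmatrix}1&1\\0&1\end{pmatrix}
\qquad\text{and}\qquad
t=\begin{cases}\diag(2,2^{-1})&\text{if }\ell\ge7,\\
\diag(2,1)&\text{if }\ell=5.\end{cases}
\]
In the two cases $tut^{-1}$ equals $u^4$ and $u^2$, so $t^2ut^{-2}u^{-1}$ equals
$u^{15}$ and $u^3$. Thus $t$ normalizes the $\ell$-group $U=\langle u\rangle$, and
$t^2ut^{-2}u^{-1}$ generates $U$.

We now choose lifts of $u$ and $t$ by the Frattini argument. Let
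$\pi\colon G_{qc}\to G_q$ be the projection, let $K=\pi^{-1}(U)$, and let $L$ be
a Sylow $\ell$-subgroup of $K$. Since $U$ is an $\ell$-group, $\pi(L)=U$. Choose
$\tilde u\in L$ above $u$. Any $\tilde t\in G_{qc}$ above $t$ normalizes $K$, so
$\tilde tL\tilde t^{-1}$ is another Sylow $\ell$-subgroup of $K$. Hence there is a
$\kappa\in K$ such that $\tau=\kappa\tilde t$ normalizes $L$. Put
\[
z=\tau^2\,\tilde u\,\tau^{-2}\,\tilde u^{-1}\in L.
\]

Since $\pi(\tau)\in Ut$ acts on $U$ as $t$ does, the first component of $z$ is
$t^2ut^{-2}u^{-1}$, a generator of $U$. The second component is congruent to $I$
modulo every prime $p\mid c$, by Lemma~\ref{lem:square} applied to the images of
$L$ and $\tau$ in $\GL_2(\F_p)$. Its order is a power of $\ell$, while the kernel
of $\GL_2(\Z/p^r\Z)\to\GL_2(\F_p)$ is a $p$-group. So the second component is
$I$, and some power of $z$ equals $(u,I)$.

Finally, $\{g:(g,I)\in G_{qc}\}$ is a normal subgroup of
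$G_q\supset\SL_2(\Z/q\Z)$. It therefore contains both $u$ and its conjugate
$\left(\begin{smallmatrix}1&0\\-1&1\end{smallmatrix}\right)$, and these two
matrices generate $\SL_2(\Z/q\Z)$.
\end{proof}

\subsection{Primes with open image}\label{sec:level}

For a positive multiple $N$ of $2\ell$, put $V_\ell(N)=I+N\Mat_2(\Z_\ell)$. The
$\ell$-adic logarithm and exponential are inverse bijections between $V_\ell(N)$
and $N\Mat_2(\Z_\ell)$, and $\log(g^r)=r\log g$. Therefore
\begin{equation}\label{eq:powers}
\{g^r:g\in V_\ell(N)\}=V_\ell(rN)\qquad\text{for every integer }r\geq1.
\end{equation}

\begin{prop}\label{prop:level}
Let $m=\ell c$ be squarefree, let $N$ be a positive multiple of $2\ell$, and let
$r$ be a positive multiple of $\#G_c$. If $G_{\ell^\infty}\supset V_\ell(N)$, then
the subgroup $G_{m^\infty}\subset\GL_2(\Z_\ell)\times\GL_2(\Z_c)$ contains
$V_\ell(rN)\times\{I\}$.
\end{prop}

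\begin{proof}
Given $g\in V_\ell(N)$, choose $h$ with $(g,h)\in G_{m^\infty}$. Then
$g^r\equiv I\pmod\ell$ and $h^r\equiv I\pmod c$. For $i\geq1$, choose an integer
$e_i$ with $e_i\equiv1\pmod{\ell^i}$ and $e_i\equiv0\pmod{c^i}$. If a matrix is
congruent to $I$ modulo $p$, then its $p^i$-th power is congruent to $I$ modulo
$p^{i+1}$. Hence $(g,h)^{re_i}$ converges to $(g^r,I)$, which lies in
$G_{m^\infty}$ because that group is closed. Now apply \eqref{eq:powers}.
\end{proof}

\section{Pulling back families of divisors}\label{sec:curves}

For a curve $X$ over a number field $F$, let $W^d_X\subset\Pic^d_X$ be the image
of the map $\Sym^dX\to\Pic^d_X$ that sends an effective divisor $D$ to its class
$[D]$.

\begin{definition}[{\cite[Definition 4.1]{BELOV}}]\label{def:isolated}
A closed point $x\in X$ of degree $d$ is
\begin{enumerate}
\item \defi{$\PP^1$-isolated} if $x$ is the only element of $(\Sym^dX)(F)$ with
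class $[x]$;
\item \defi{AV-isolated} if no abelian subvariety $A\subset\Pic^0_X$ of positive
rank satisfies $[x]+A\subset W^d_X$;
\item \defi{isolated} if both (1) and (2) hold;
\item \defi{sporadic} if the set of closed points of $X$ of degree at most $d$ is
finite.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:pullback}
Let $f\colon X\to Y$ be a finite morphism of curves over $F$, and let $x\in X$ and
$y\in Y$ be closed points with $f^*y=x$ as divisors. If $x$ has one of the four
properties in Definition~\ref{def:isolated}, then $y$ has the same property.
\end{lemma}

\begin{proof}
Put $d=\deg(y)$ and $e=\deg(f)$, so that $\deg(x)=de$. Since $f_*f^*$ is
multiplication by $e$, the map $f^*$ is injective on divisors and has finite
kernel on $\Pic^0_Y$. We show that if $y$ fails (1), (2), or (4), then so does $x$.

If $D\in(\Sym^dY)(F)$ satisfies $D\ne y$ and $[D]=[y]$, then $f^*D\ne x$ and
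$[f^*D]=[x]$. If $[y]+A\subset W^d_Y$ with $A$ of positive rank, then
$[x]+f^*A\subset W^{de}_X$, and $f^*A$ has positive rank because it is isogenous
to $A$. If $Y$ has infinitely many closed points of degree at most $d$, then the
infinitely many closed points of $X$ above them have degree at most $de$.
\end{proof}

\section{Fibers above a fixed non-CM $j$-invariant}\label{sec:fixed}

In this section we show that the hypothesis of Lemma~\ref{lem:pullback} holds for
the map in Theorem~\ref{thm:main}. Taking degrees in the following statement
gives \cite[Theorem 5.1]{BELOV}.

\begin{theorem}\label{thm:fiber}
Let $E/k$ be a non-CM elliptic curve with Galois image $G\subset\GL_2(\Zhat)$.
Let $m$ and $M$ be positive integers satisfying \eqref{eq:level}, and suppose
that $G$ is large at every prime $\ell\nmid m$. Let
$f\colon X_1(n)\to X_1(\gcd(n,M))$ be the natural map. Then $f^*(f(x))=x$ for
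every closed point $x\in X_1(n)$ above $j(E)$.
\end{theorem}

\begin{proof}
Write $a=\gcd(n,M)$ and $n=ab$. We claim that any two points $P,Q\in E$ of order
$n$ with $bP=bQ$ are conjugate under $\Gal_k$.

The claim implies the theorem. Indeed, let $[(E,P)]$ be a geometric point of $x$.
Every closed point above $f(x)$ has a geometric point mapping to $[(E,bP)]$. Such
a point can be written as $[(E,Q)]$ with $bQ=bP$, so by the claim it belongs to
$x$. Thus $x$ is the only closed point above $f(x)$. As $f$ is unramified at $x$
(Section~\ref{sec:modular}), we get $f^*(f(x))=x$.

To prove the claim, identify $E[n]$ with $(\Z/n\Z)^2$, so that $bP=bQ$ reads
$P\equiv Q\pmod a$. Let $P_\ell$ and $Q_\ell$ denote the $\ell$-primary
components of $P$ and $Q$.

We first treat the primes $\ell\mid m$. For each of them we find a matrix
$g_\ell\in\GL_2(\Z_\ell)$ with
\[
g_\ell\equiv I\pmod{M\Z_\ell}\qquad\text{and}\qquad g_\ell P_\ell=Q_\ell.
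\]
If $\ell\nmid b$, then $P_\ell=Q_\ell$ and we take $g_\ell=I$. If $\ell\mid b$,
then $\ord_\ell(n)>\ord_\ell(a)=\ord_\ell(M)$. So $P_\ell$ and $Q_\ell$ lift to
vectors $v,w\in\Z_\ell^2$ that are nonzero modulo $\ell$ and congruent modulo
$M\Z_\ell$. Extend them to bases $(v,v')$ and $(w,w')$ of $\Z_\ell^2$. When
$\ell\mid M$ we take $w'=v'$, as we may since then $v\equiv w\pmod\ell$. The
matrix $g_\ell$ carrying the first basis to the second has both properties. By
\eqref{eq:level}, the tuple $(g_\ell)_{\ell\mid m}$ is the image of some
$\sigma\in\Gal_k$. Replacing $P$ by $\sigma P$, we may assume that $P_\ell=Q_\ell$
for all $\ell\mid m$.

Now let $\ell$ be a prime dividing $n$ but not $m$, and write $n=qc$ with $q$ a
power of $\ell$ and $\ell\nmid c$. The group $\SL_2(\Z/q\Z)$ is transitive on
vectors of order $q$. By Proposition~\ref{prop:factor}, some element of $\Gal_k$
therefore moves $P_\ell$ to $Q_\ell$ and fixes all other components of $P$.
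Treating these primes one at a time carries $P$ to $Q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ell\nmid m$, then $\ell\ge5$ and $G_{\ell^\infty}=\GL_2(\Z_\ell)$, so $G$ is
large at $\ell$. Apply Theorem~\ref{thm:fiber} and then Lemma~\ref{lem:pullback}.
\end{proof}

\begin{remark}
The same two results show that $\PP^1$-isolated and AV-isolated points are
preserved separately, under the hypotheses of Theorem~\ref{thm:fiber}. This
recovers \cite[Corollary 5.3]{BELOV}.
\end{remark}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

Let $m$ be the product of the primes $\ell\le\max(C,5)$, and let
$r=\#\GL_2(\Z/m\Z)$. By Theorem~\ref{thm:CT}, there is an integer $B$ that bounds
the index of the $\ell$-adic image for all $\ell\mid m$ and all non-CM elliptic
curves over number fields of degree $d$. Set
\[
M=\prod_{\ell\mid m}\ell^{\,\ord_\ell(2\ell r\cdot B!)}.
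\]
This integer depends only on $d$ and $C$.

Let $E$ be as in the theorem, with Galois image $G$. By Lemma~\ref{lem:Serre}, $G$
is large at every prime not dividing $m$. Now let $\ell\mid m$ and
$g\in\GL_2(\Z_\ell)$. Two of the cosets $g^iG_{\ell^\infty}$ with $0\le i\le B$
coincide, so $g^{B!}\in G_{\ell^\infty}$. Hence
$G_{\ell^\infty}\supset V_\ell(2\ell\cdot B!)$ by \eqref{eq:powers}, and
Proposition~\ref{prop:level} gives
\[
G_{m^\infty}\supset V_\ell(2\ell r\cdot B!)\times\{I\}.
\]
The product of these subgroups over all $\ell\mid m$ is the kernel of
$\GL_2(\Z_m)\to\GL_2(\Z/M\Z)$. Thus \eqref{eq:level} holds, and the result follows
from Theorem~\ref{thm:fiber} and Lemma~\ref{lem:pullback}. \qed

\begin{remark}
The shorter argument also gives the explicit bound of
\cite[Proposition 6.1(2)]{BELOV}. Let $m$ be any squarefree integer, let
$\ell\mid m$, and let $M_\ell$ be the level of $G_{\ell^\infty}$. Apply
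Proposition~\ref{prop:level} with $N=\operatorname{lcm}(M_\ell,2\ell)$ and
$r=\#G_{m/\ell}$. It shows that the exponent of $\ell$ in the level of
$G_{m^\infty}$ is at most
\[
\max\bigl(\ord_\ell(M_\ell),\ord_\ell(2\ell)\bigr)+\ord_\ell(\#G_{m/\ell}).
\]
\end{remark}

\end{document}
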